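# Exact Preparation of Colored Motzkin and Fredkin States in Logarithmic Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motzkin and Fredkin states are ground states of local spin chains whose entanglement can grow as fast as the volume. The best known exact circuits for them have $O(N^2)$ gates and depth $O(N^2)$ on $N$ sites. We show that, for any fixed number of colors and any fixed area weight, they can be prepared exactly in depth $O(\log N)$ with $O(N\log N)$ gates. This depth is optimal, and the gate count is optimal up to a factor $\log N$. A second construction uses no ancillas and has $N\,\mathrm{polylog}\,N$ gates and polylogarithmic depth, uniformly in the area weight. Both constructions are unitary and deterministic.

## I. Introduction

Motzkin and Fredkin chains show that a local, frustration-free Hamiltonian in one dimension can have a highly entangled ground state. The half-chain entropy grows as $\log N$ without colors, as $\sqrt N$ with $k\ge2$ colors, and as $N$ with colors and an area weight $t>1$ [2–5]. Any study of these states on a quantum computer begins with preparing them.

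Gopalakrishnan [6] generates superpositions of Motzkin paths with a quantum push-down automaton, using post-selection. Compilers for regular languages [7] and matrix product states [8, 9] reach depths logarithmic in $N$, but their cost is polynomial in the bond dimension. Here that dimension is $\Theta(N)$ without colors and exponential with colors.

The closest work is that of Gaidai et al. [1], who prepare all variants exactly, one site at a time. Their circuits have $O(N^2)$ gates and depth $O(N^2)$, with logarithmically many ancillas or none. Each site requires up to order $N$ height-dependent rotations and, with colors, an update of a stack of up to $N/2$ entries. To our knowledge, no exact circuits of subquadratic size were known.

In this work, we remove both costs. As in Ref. [1], we use CX and single-qubit gates with exact angles and all-to-all connectivity, and we keep the same encoding of sites.

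**Theorem 1.** *Fix $k\ge1$ and $t>0$. The $k$-colored, $t$-weighted Motzkin and Fredkin states can be prepared exactly in depth $O(\log N)$, with $O(N\log N)$ gates and $O(N\log N)$ ancillas that return to $|0\rangle$.*

**Theorem 2.** *Fix $k\ge1$. There is a constant $C$ such that, for all $N\ge2$ and all $t>0$, these states can be prepared exactly without ancillas, using at most $CN\log^C N$ gates in depth at most $C\log^C N$.*

**Theorem 3.** *For all $k$, $t$ and $N\ge4$, every exact circuit for either state, with any number of ancillas, has depth at least $\frac12\log_2(N-2)-1$ and at least $(N-2)/2$ CX gates.*

Our circuits combine three ideas:

1) All colors are delivered at once by a network that indexes unmatched steps by their height modulo the length of an interval. No stack has to be shifted.

2) The uncolored path is drawn by a parallel rejection sampler with constant acceptance probability. Rare paths are generated by a crude, cheap method and then reweighted exactly.

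3) For Theorem 2, approximate transfer matrices guide the sampling. Their errors cancel from the amplitudes and affect only the acceptance probability.

## II. Motzkin and Fredkin States

A Motzkin path $p$ is a word of $N$ steps $s_j\in\{+1,0,-1\}$, also written $u,f,d$. Its heights $h_j=s_1+\dots+s_j$ are non-negative, and $h_N=0$. A Fredkin path has no flat steps, so $N$ is even. Up and down steps match as parentheses, and each matched pair carries one of $k$ colors. The target state gives each colored path an amplitude proportional to $t^{A(p)}$, where $A(p)=\sum_j h_j$.

Each site has two step qubits (Motzkin) or one (Fredkin). It also has a color register of $\lceil\log_2k\rceil$ qubits, which is zero for a flat step.

Put $q=t^2$, $\kappa=\sqrt k$ and $L=\lfloor\log_2N\rfloor+1$. Let $w(\pm1)=\kappa$, and let $w(0)$ be $1$ for Motzkin and $0$ for Fredkin. All other values of $w$ vanish, and $\Lambda=2\kappa+w(0)$. The transfer matrix is

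$$T(a,b)=w(b-a)\,q^{(a+b)/2},\qquad a,b\ge0. \tag{1}$$

A *segment* is a walk on non-negative heights, and its weight $W$ is the product of the entries of $T$ along it. A complete path with $n_u$ up steps has $W(p)=k^{n_u}t^{2A(p)}$, the total weight of its colorings. We call

$$|\Omega\rangle\propto\sum_p\sqrt{W(p)}\,|p\rangle, \tag{2}$$

summed over uncolored paths, the *shape state*. For $k=1$ it is the target state.

We assume throughout that $N$ is large. The remaining sizes are handled by generic state preparation and affect only the constants.

## III. Circuit Construction

We first collect the building blocks (Sec. III A). We then prepare the shape state for $t=1$ (Sec. III B), add colors (Sec. III C), and treat $t\ne1$ (Sec. III D).

### A. Building Blocks

**Classical functions.** A Boolean circuit of size $s$, depth $d$ and bounded fan-in can be evaluated coherently with $O(s)$ gates and ancillas in depth $O(d+\log s)$, leaving the workspace clean [10, 11]. We can thus erase any register that is such a function of the others. We can also apply a bijection in place if it and its inverse have such circuits.

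**Tables.** Any map $|i\rangle|0\rangle\mapsto|i\rangle|\psi_i\rangle$ on $n$ qubits in total has an exact circuit with $O(2^n)$ gates and ancillas and depth $O(n)$ [12]. We call this a table of size $2^n$.

**Samplers.** A *sampler* for a function $\mu\ge0$ is a circuit with designated flag qubits. Its output, projected onto all flags being $0$, equals $\sum_x\sqrt{\mu(x)}\,|x\rangle|0\rangle$. We describe samplers in probabilistic language, following quantum rejection sampling [13], although nothing is measured:

- To *draw* a variable is to prepare the square roots of its probabilities.
- To *reject* is to flip a fresh flag.
- To *accept with probability* $r$ is to rotate a fresh flag to $\sqrt r|0\rangle+\sqrt{1-r}|1\rangle$. For fixed $\theta\le1$ and an integer register $E\ge0$, the probability $\theta^E$ takes one flag per bit of $E$.

A flag is never touched again, so rejected components can be ignored.

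Samplers for $\mu_0$ and $\mu_1$ with disjoint supports combine into one for $\beta\mu_0+(1-\beta)\mu_1$. We draw a branch qubit, run the selected sampler under copies of that qubit, and erase the qubit by computing which support contains $x$.

If the acceptance probability $\sum_x\mu(x)$ is known and at least a constant, exact amplitude amplification [14] prepares the normalized state with certainty. It uses the sampler and its inverse $O(1)$ times, together with reflections built from AND trees.

**Matching.** The following lemma is proved in Appendix A.

**Lemma 1.** *Take any word in $\{u,f,d\}^n$ with an $O(1)$-bit label on each up step. A Boolean circuit of size $O(n\log n)$ and depth $O(\log n)$ computes all heights, their minimum, and for each down step the label of its matching up step ($0$ if there is none). By reflection, labels can also be sent from down steps to up steps.*

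With all labels equal to $1$, the lemma identifies the unmatched steps. Its height computation also provides prefix counts.

### B. Uniform Weights

**Cycle lemma.** Let $t=1$ and $n=N+1$. Every word of length $n$ with sum $-1$ is, in exactly one way, a cyclic shift of a word $p\,d$ with $p$ a path [15]. The shift is determined by the first position at which the minimum height occurs. Lemma 1 and a barrel shifter therefore apply this bijection in place.

Let $\nu(x)=\prod_j w(x_j)/\Lambda^n$, which is invariant under shifts. The bijection maps

$$\sum_{x:\ \sum_jx_j=-1}\sqrt{\nu(x)}\,|x\rangle \tag{3}$$

to a multiple of $|\Omega\rangle$ tensored with a uniform superposition of the $n$ shifts. An inverse table resets the shift register. It remains to prepare the state (3).

**Fredkin states.** Here (3) is a Dicke state, the uniform superposition of all strings of one Hamming weight. Huang et al. [16] prepare every $n$-qubit Dicke state exactly with $O(n)$ gates in depth $O(\log n)$.

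**Motzkin states.** We draw most steps freely and use a single Dicke state to correct the sum, in the spirit of probabilistic divide-and-conquer [17]. Put

$$M=2\lfloor n/4\rfloor,\qquad \rho=\frac{2\kappa}{\Lambda}\ge\frac23,\qquad G=\frac{2^M}{\binom M{M/2}}=\Theta(\sqrt n).$$

A word with $g$ non-flat steps has $\nu(x)=(\rho/2)^g(1-\rho)^{n-g}$. We use two branches, each with probability $1/2$.

The first branch produces the words with $g\ge M$.

1) Mark each site as non-flat with probability $\rho$. Reject if fewer than $M$ sites are marked.

2) Draw a fair sign for every marked site after the first $M$. Let $e$ be $-1$ minus the sum of these signs. Reject if $e$ is odd.

3) Prepare a balanced Dicke state on $M$ auxiliary qubits and read it as a word in $u,d$. Its unmatched letters spell $d^\alpha u^\alpha$ for some $\alpha$. Reject if $|e|>2\alpha$. Otherwise overwrite them with $d^{\alpha-e/2}u^{\alpha+e/2}$.

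4) Move these $M$ letters to the first $M$ marked sites. To do so, apply Lemma 1 to $u^M$ followed by the marking, with $d$ at marked sites and $f$ elsewhere. Its reflected form then erases the auxiliary qubits.

Step 3 is the bracketing construction of Greene and Kleitman [18]. It leaves all matched pairs unchanged. Hence it is a bijection from the accepted balanced words onto all words of length $M$ with sum $e$, and Lemma 1 computes it in both directions. Every word with sum $-1$ and $g\ge M$ is thus produced once, with probability

$$\rho^g(1-\rho)^{n-g}\,2^{-(g-M)}\binom M{M/2}^{-1}=G\nu(x).$$

The second branch draws all steps independently, with $\rho$ replaced by $1/2$. It rejects unless the sum is $-1$ and $g<M$. Using a table indexed by $g$, it then accepts with probability

$$G(2\rho)^g(2-2\rho)^{n-g}\le G\,[4\rho(1-\rho)]^{n/2}\le G\,(8/9)^{n/2}\le1 .$$

Each remaining word is therefore also produced with probability $G\nu(x)$.

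By the local central limit theorem, $\nu(\sum_jx_j=-1)=\Theta(n^{-1/2})$. The total acceptance probability is $G/2$ times this, which is $\Theta(1)$. Amplification gives the state (3).

### C. Colored States

Starting from $|\Omega\rangle$ for any $t$, we draw a uniform color on every up step. We then use Lemma 1 to copy each color to the matching down step. Each of the $k^{n_u}$ colorings of $p$ receives an amplitude proportional to $\sqrt{W(p)/k^{n_u}}=t^{A(p)}$, as required.

### D. Area-Weighted States

**Weights $t>1$.** Consider independent steps with distributions

$$\nu_j(s)\propto w(s)\,q^{(\frac{N+1}2-j)s}. \tag{4}$$

On a path, $\sum_js_j=0$ implies $A(p)=\sum_j(\frac{N+1}2-j)s_j$. Conditioning the product distribution (4) on being a path therefore gives probabilities proportional to $W(p)$. We draw from (4) and reject all other words, using Lemma 1.

To bound the acceptance probability, consider the path of largest area. A site at distance $x>0$ from the center takes the step of this path with probability at least $(1+2q^{-x})^{-1}$. A central site, if there is one, is flat with probability $1/\Lambda$. Since $\sum_xq^{-x}$ converges, the product is at least a positive constant. Amplification gives $|\Omega\rangle$.

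**Weights $t<1$: blocks.** As in Refs. [8, 9], we cut the chain into blocks of logarithmic length and correct a fixed-point approximation. The additional difficulty is that exactness requires all heights up to $N/2$.

The entries of $T$ are summable, so $T$ is a compact symmetric operator. Let $\lambda=\|T\|$ and $Z_m=(T/\lambda)^m$. For Fredkin states, take block lengths and block-boundary heights to be even. The operator $T^2$ is irreducible on the relevant heights. By the Perron–Frobenius theorem, there are a positive unit vector $\varphi$ on these heights and a constant $\gamma<1$ with

$$|Z_m(a,b)-\varphi(a)\varphi(b)|\le\gamma^m. \tag{5}$$

Let $\delta=N^{-3}$, and choose an even $B=\Theta(\log N)$ with $\gamma^B\le\delta^2$. Cut the chain into $n$ blocks with lengths in $[B,2B)$. Let $H=\lceil C_1\sqrt{\log N}\,\rceil\le B$, with $C_1$ fixed below. Define

$$\psi(a)=\begin{cases}\varphi(a)+\delta,&a\le H,\\ \delta,&H<a<2^L,\end{cases}\qquad \Psi=\sum_{a\le H}\psi(a)^2+2^L\delta^2 ,$$

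except that $\psi(a)=0$ for odd $a\le H$ in the Fredkin case. Note that $\Psi\le1+O(N^{-2})$.

We draw the $n-1$ interior boundary heights independently, each with probability $\psi(a)^2/\Psi$. One branch uses a table for $a\le H$. The other draws $L$ fair bits and rejects $a\le H$.

**Weights $t<1$: filling a block.** Given boundary heights $a,b$ and block length $m$, we produce every segment from $a$ to $b$ with probability

$$\Big(1-\frac1N\Big)\frac{W}{\lambda^m\psi(a)\psi(b)}. \tag{6}$$

The *low branch* has probability $1-1/N$ and produces the segments with all heights at most $H$. It rejects unless $a,b\le H$. It then accepts with probability equal to the total weight of these segments divided by $\lambda^m\psi(a)\psi(b)$. This is at most $1$, because Eq. (5) gives $Z_m(a,b)\le\psi(a)\psi(b)$.

Next it draws the middle height from its conditional distribution, using a table, and recurses on both halves. Finally it computes the steps and erases the interior heights.

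The *high branch* has probability $1/N$ and produces the other segments. It draws $m$ steps uniformly from the alphabet of size $\sigma\in\{2,3\}$. It rejects unless they form a segment from $a$ to $b$ with some height above $H$.

Such a segment has $W=\kappa^{m-n_f}q^E$, where $n_f$ counts flat steps and $E=\sum_i(h_{i-1}+h_i)/2$ is a half-integer. On one side of its highest point, at least $H/2$ steps lie at height $H/2$ or more. Hence $E\ge E_0:=\lfloor H^2/4\rfloor$. We accept with probability

$$\frac{(N-1)\sigma^mW}{\lambda^m\psi(a)\psi(b)}=\Big[\frac{N-1}{\delta^2}\Big(\frac{\sigma\kappa}{\lambda}\Big)^mq^{E_0}\Big]\,\kappa^{-n_f}\,q^{E-E_0}\,\frac{\delta}{\psi(a)}\,\frac{\delta}{\psi(b)}. \tag{7}$$

Since $m=O(\log N)$, the bracket is at most $1$ when $C_1$ is large enough. The other factors are also at most $1$. Each is a power of a constant or a table of size $O(H)$. Both branches thus realize Eq. (6).

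After filling all blocks in parallel, we erase the boundary heights by recomputing them from the steps. The interior factors $\psi(a)$ cancel, so every path has probability

$$\frac{(1-1/N)^n}{\psi(0)^2\,\Psi^{n-1}}\,\frac{W(p)}{\lambda^N}.$$

Summing over $p$ replaces the last fraction by $Z_N(0,0)$, which tends to $\varphi(0)^2$. The acceptance probability is therefore $1-o(1)$, and amplification gives $|\Omega\rangle$.

## IV. Circuit Complexity

### A. Upper Bounds

**Colors and $t\ge1$.** These circuits use a constant number of Dicke states, tables of size $O(N)$, barrel shifters and applications of Lemma 1. They also use $O(N)$ parallel arithmetic operations on $O(\log N)$-bit numbers. Each stage has $O(N\log N)$ gates and depth $O(\log N)$.

**Weights $t<1$.** For a block of length $m$, the boundary sampler, the high branch and the erasures take $O(m\log N)$ gates and depth $O(\log N)$.

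In the low branch, consider a subinterval of length $j$. We index its table by the left height and by the offsets of the middle and right heights. This table has size $O(H\min(j,H)^2)$. Summing over the levels of the recursion gives

$$\sum_{j=2,4,8,\dots}O\Big(\frac mj\,H\min(j,H)^2\Big)=O(mH^2)=O(m\log N)$$

gates, in depth $O(\log m\,\log H)=O(\log N)$. All blocks run in parallel.

Amplification multiplies these costs by a constant. This proves Theorem 1. Theorem 2 is proved in Appendix B.

### B. Lower Bounds

*Proof of Theorem 3.* Suppose the circuit has depth $\Delta$, and measure its output in the computational basis. Let $V$ consist of site 1 and all sites whose step qubits have a backward light cone meeting that of the step qubits of site 2. Then $|V|\le1+2\cdot4^\Delta$. The steps outside $V$ are jointly independent of $s_2$. Hence so is

$$X=\sum_{j\in V}s_j=-\sum_{j\notin V}s_j .$$

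Suppose $|V|<N/2$, and take any path with $s_2=-1$. At least $N/2$ of its steps are not down steps, so one of them, $s_j$, lies outside $V$. In particular $j>2$. Raise $s_2$ and lower $s_j$, both by $1$ for Motzkin and by $2$ for Fredkin. The result is a path with larger $X$.

Thus $X$ never attains its maximum when $s_2=-1$. Both events have positive probability, which contradicts independence. Therefore $|V|\ge N/2$, and the depth bound follows.

For $2\le j\le N-1$, the qubit that records an up step at site $j$ takes both values. Flipping this qubit alone never turns one path into another, so its reduced state is diagonal and mixed. Each of these $N-2$ qubits must therefore take part in a CX gate. ∎

**Summary.**

| Circuit | Area weight | Gates | Depth | Ancillas |
|---|---|---|---|---|
| Ref. [1] | any | $O(N^2)$ | $O(N^2)$ | $O(\log N)$ or $0$ |
| Theorem 1 | any fixed $t$ | $O(N\log N)$ | $O(\log N)$ | $O(N\log N)$ |
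| Theorem 2 | any | $N\,\mathrm{polylog}\,N$ | $\mathrm{polylog}\,N$ | $0$ |
| Lower bound | any | $\Omega(N)$ | $\Omega(\log N)$ | any |

## V. Conclusions and Outlook

For fixed $k$ and $t$, the exact preparation depth of Motzkin and Fredkin states is $\Theta(\log N)$, whether their entropy is bounded or extensive. Nearly linear size and polylogarithmic depth remain possible without ancillas, even when $t$ varies with $N$.

These results are asymptotic. We have not optimized the constants, the exponent in Theorem 2, or the classical cost of computing the angles. The circuits of Ref. [1] may well be preferable for short chains. It remains open whether $O(N)$ gates suffice for the colored states, and whether depth $O(\log N)$ is possible without ancillas.

## Appendix A: Matching Network

Parallel algorithms for parenthesis matching use trees of interval minima [19]. We use the same information to control a fixed network.

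*Proof of Lemma 1.* Pad the word with flat steps until $n$ is a power of two, and add $n$ to all heights to make them non-negative.

**Heights and minima.** A prefix circuit [20] computes the heights with $O(n)$ additions in $O(\log n)$ layers. In carry-save form, each addition has size $O(\log n)$ and constant depth. One ordinary addition per height converts the results to binary.

A tree of comparators then gives the minimum height on every dyadic interval. Each comparator reads its inputs from the most significant bit, using three internal states. Bit $i$ at tree level $j$ is therefore ready at depth $O(i+j)$. Both stages meet the claimed bounds.

**Arrays.** A step between heights $y$ and $y+1$ has *level* $y$. Let a dyadic interval $I$ of length $m$ have entry height $e_I$, exit height $x_I$ and minimum $b_I$. Its up steps without a partner in $I$ have levels $[b_I,x_I)$, one each. Its down steps without a partner in $I$ have levels $[b_I,e_I)$, one each. Within each range the levels are distinct modulo $m$.

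We use two arrays indexed modulo $m$. The entry $U_I[y]$ holds the label of the unmatched up step at level $y$. The entry $D_I[y]$ holds the label owed to the unmatched down step at level $y$. Other entries are irrelevant.

Let $I$ have halves $1$ and $2$. Going up the tree, for $y\in[b_I,x_I)$,

$$U_I[y]=\begin{cases}U_2[y],&y\ge b_2,\\U_1[y],&y<b_2.\end{cases}$$

At the root we set $D=0$. Going down the tree, for the levels relevant to each half,

$$D_1[y]=D_I[y],\qquad D_2[y]=\begin{cases}U_1[y],&y\ge b_1,\\D_I[y],&y<b_1.\end{cases}$$

The leaves supply the input labels and receive the outputs.

**Wiring.** Slot $z$ of the parent is wired only to slot $z\bmod(m/2)$ of each half. The choices are made as follows:

- $U_I$ reads from $U_2$ on the cyclic interval $[b_2,x_I)$ modulo $m$.
- Half $i$ reads the one of its two parent slots that lies in $[b_i,b_i+m/2)$ modulo $m$.
- $D_2$ reads from $U_1$ on $[\max(b_1,b_2),e_2)$ modulo $m/2$.

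Each selector is the indicator vector of a cyclic interval. It can be computed from the endpoints with $O(m+\log n)$ gates in depth $O(\log n)$. We compute all selectors in parallel. Each of the $2\log_2n$ routing layers then has size $O(n)$ and constant depth. ∎

## Appendix B: Ancilla-Free Circuits for Every Area Weight

This appendix proves Theorem 2. The notation $\tilde O$ hides powers of $L$. All constants are independent of $t$, and $N$ exceeds a threshold that depends only on $k$.

Cut the chain into $n$ blocks of length $B=L^4$, except for a last block of length $r_0\in[BL^{c_0},BL^{c_0}+B)$. The constant $c_0$ is fixed in Claim 5. We first prepare the heights at the block boundaries, which we call the *skeleton*, and then fill in the blocks.

For an interval $I$ of $m$ sites, define a kernel $Z_I(a,b)\in[0,1]$:

- For $q\ge1$, it is the probability under Eq. (4) that the steps in $I$ form a segment from $a$ to $b$.
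- For $q<1$, it is $(T/\lambda)^m(a,b)$, with $\lambda=\|T\|\le\Lambda$.

These kernels multiply as matrices when intervals are concatenated. The target probability of a skeleton is proportional to the product of its block kernels. Write $Z_*$ for the value $Z_I(0,0)$ on the whole chain.

**Claim 1.** $Z_*\ge N^{-4}$.

*Proof.* Let $q\ge1$ and $m=\lfloor N/2\rfloor$. The first $m$ steps stochastically dominate the symmetric walk with step distribution $w/\Lambda$. That walk has a non-negative sum with probability at least $1/2$, and every such word has a cyclic shift that stays non-negative. Hence the first $m$ steps stay non-negative with probability at least $1/(2m)$.

The last $m$ steps, reversed and negated, form an independent copy. A central step is flat with probability $1/\Lambda$. Cauchy–Schwarz over the $m+1$ middle heights gives $Z_*\ge[\Lambda(m+1)(2m)^2]^{-1}$.

Let $q<1$ and let $m$ be even. The matrix $T^m$ is positive semidefinite and has at most $2m+1$ nonzero diagonals, so $\lambda^m\le(2m+1)\sup_aT^m(a,a)$. Take a segment from $a$ to $a$, shift it cyclically to start at its minimum, and lower it to height zero. This does not decrease its weight and is at most $m$-to-one. Thus $T^m(a,a)\le m\,T^m(0,0)$.

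For odd $N$, appending a flat step loses at most a further factor $\Lambda$. Hence $Z_*\ge[\Lambda N(2N+1)]^{-1}$. ∎

**Claim 2.** *Let $\varepsilon=2^{-D}$ with $D\ge1$. For each interval $I$ of length $m$, there are integers $R=O(D\sqrt m)$, $j_0$ and $a_0\ge0$ with the following property. Let $\bar a$ be the point of $[a_0-R,a_0+R]$ nearest to $a$. Put $\theta=1$ if $q\ge1$, and $\theta=q^{m(a-\bar a)}$ if $q<1$. Then for all $a,\,a+j\ge0$,*

$$\big|Z_I(a,a+j)-\theta\,Z_I(\bar a,\bar a+j)\,\mathbf 1[\,|j-j_0|\le R\,]\big|\le\varepsilon. \tag{B1}$$

*Kernels vanish at negative heights, and $a_0=j_0=0$ when $q<1$.*

*Proof.* Take $R=\lceil C_2D\sqrt m\,\rceil$ with $C_2$ large. Let $S_0=0,S_1,\dots,S_m$ be the partial sums of the steps in $I$.

*Case $q\ge1$.* Here $Z_I(a,a+j)=\Pr[S_m=j,\ a\ge-\min_iS_i]$. Let $j_0$ and $a_0$ be integers nearest to $\mathbb ES_m$ and $-\min_i\mathbb ES_i$. Hoeffding's maximal inequality [21] gives $\max_i|S_i-\mathbb ES_i|<R-1$, except with probability $2e^{-(R-1)^2/2m}\le\varepsilon$. Outside this exceptional event, $|S_m-j_0|<R$, and replacing $a$ by $\bar a$ does not change the condition on the minimum. This gives Eq. (B1).

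For $q<1$, put $\eta=-\ln q$ and $\xi=\lceil\eta^{-2/3}\rceil$. Suppose first that $\eta\le1$. Test $T$ on the vector $\sin\frac{\pi(h+1)}{v+1}$, supported on $0\le h<v$ with $v=\lceil\sqrt\xi\,\rceil+1$. This gives

$$\lambda\ge q^v\Lambda\cos\frac\pi{v+1}.$$

Both $\xi v\eta$ and $\xi/v^2$ are bounded, so $(\Lambda/\lambda)^\xi\le C_3$ for an absolute constant $C_3$. Consequently, up to length $\xi$, a set of segments has normalized weight at most $C_3$ times its probability under the symmetric walk.

*Case $\eta\le1$, $m\le\xi$.* Segments with $\max_i|S_i|>R$ contribute at most $2C_3e^{-R^2/2m}\le\varepsilon$. This covers $|j|>R$. For $a>R$, the segments that stay at height $a-R$ or more are the translates of the segments starting at $R$, with weights multiplied by $\theta$. All others have $\max_i|S_i|>R$.

*Case $\eta\le1$, $m>\xi$.* Entries of powers of $T/\lambda$ are at most $1$. We bound $Z_I(a,b)$ by the total normalized weight of its first $\xi$ steps, and split according to whether they fall below $a/2$. Since $\eta\xi\ge\xi^{-1/2}$,

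$$Z_I(a,b)\le C_3\big(e^{-a/(2\sqrt\xi)}+e^{-a^2/(8\xi)}\big)\le\varepsilon\qquad(a\ge R).$$

*Case $\eta>1$.* Since $\lambda\ge T(0,1)=\kappa\sqrt q$, the first step alone gives $Z_I(a,b)\le3q^{a-1}\le\varepsilon$ for $a\ge R$.

In the last two cases, the symmetry of $T$ gives $Z_I(a,b)\le\varepsilon$ whenever $\max(a,b)\ge R$. The two terms in Eq. (B1) are then equal if $a\le R$ and $|j|\le R$. Otherwise both lie in $[0,\varepsilon]$. ∎

Arrange the blocks as the leaves of a balanced binary tree of height at most $L$. Put $\varepsilon_\ell=(24N)^\ell\varepsilon$, and choose an integer $D=O(L^2)$ with $2\varepsilon_L\le N^{-4}$. Let $P'=D+L$ and $P=(L+1)P'=O(L^3)$. From now on, heights lie in $[0,N]$.

We define integer kernels $K_I$ that approximate $2^PZ_I$ from above.

*Leaves.* In a block of length $m$, the constraint $h\ge0$ is inactive when $a\ge m$. With $\bar a=\min(a,m)$, we therefore have exactly $Z_I(a,a+j)=\theta Z_I(\bar a,\bar a+j)$. Split $\theta$ according to the $L$ bits of $a-\bar a$. This writes $Z_I=F_0F_1\cdots F_L$, where each $F_i\in[0,1]$ is selected from $\tilde O(1)$ values. Set

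$$K_I=\prod_{i=0}^L\lceil2^{P'}F_i\rceil .$$

Then $Z_I\le2^{-P}K_I\le Z_I+\varepsilon$.

*Internal nodes.* Evaluate the approximation in Eq. (B1) in $P$-bit fixed-point arithmetic. This uses a table of $(2R+1)^2=\tilde O(m)$ entries and at most $L$ stored constants for $\theta$. It gives integers $Y_I\ge0$ with $|2^{-P}Y_I-Z_I|\le2\varepsilon$, which vanish outside the window $|j-j_0|\le R$. At tree height $\ell\ge1$, set

$$K_I=2^P\varepsilon_\ell+Y_I .$$

**Claim 3.** *If $I$ has children $1$ and $2$, then*

$$\sum_{c=0}^NK_1(a,c)K_2(c,b)\le2^PK_I(a,b). \tag{B2}$$

*At the root, $K_*:=K_I(0,0)\le2^{P+1}Z_*$.*

*Proof.* At tree height $\ell\ge1$ we have $Z_I+\varepsilon_\ell/2\le2^{-P}K_I\le Z_I+2\varepsilon_\ell$. The upper bound also holds at the leaves. Hence

$$2^{-2P}\sum_cK_1(a,c)K_2(c,b)\le Z_I(a,b)+6(N+1)\varepsilon_{\ell-1}\le Z_I(a,b)+\varepsilon_\ell/2,$$

which proves Eq. (B2). The root bound follows from $2\varepsilon_L\le N^{-4}\le Z_*$. ∎

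**Claim 4.** *The square-root superposition of the skeleton distribution can be prepared exactly with $\tilde O(N)$ gates in depth $\tilde O(1)$, using at most $N$ qubits.*

*Proof.* We run the spill-over encoding of Pătraşcu [22] as a coherent decoder. A node with boundary heights $a,b$ holds an integer $r\in[0,K_I(a,b))$. At the root, $r$ is drawn uniformly. A uniform superposition over any fixed range is obtained from Hadamards, a comparison and exact amplification.

**Splitting a node.** Append $P$ fair bits to $r$ to obtain $r'\in[0,2^PK_I(a,b))$. Define

$$Q(c)=\sum_{0\le c'<c}K_1(a,c')K_2(c',b).$$

Reject if $r'\ge Q(N+1)$. Otherwise find $c$ with $Q(c)\le r'<Q(c+1)$, and divide with remainder:

$$r'-Q(c)=r_1K_2(c,b)+r_2 .$$

By Eq. (B2), this is a bijection from the accepted $r'$ onto *all* triples $(c,r_1,r_2)$ with $r_1<K_1(a,c)$ and $r_2<K_2(c,b)$. We apply it in place and pass $r_1,r_2$ to the children.

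After the $n-1$ splittings, every combination of a skeleton and admissible leaf integers has the same probability, $2^{-P(n-1)}/K_*$.

**Erasing a leaf.** Write its integer in mixed radix, with digit ranges $\lceil2^{P'}F_i\rceil$. Given the skeleton, each digit is uniformly superposed over its range. Undo that superposition, which multiplies the probability by the size of the range. Then accept with probability $2^{P'}F_i/\lceil2^{P'}F_i\rceil$. Both operations involve only $\tilde O(1)$ cases.

Each leaf thus contributes exactly $2^PZ_I$, and a skeleton has probability

$$\frac{2^P}{K_*}\prod_{\text{blocks }I}Z_I .$$

All rounding errors have canceled. By Claim 3, the total acceptance probability is $2^PZ_*/K_*\ge1/2$, so amplification applies.

**Cost.** At a node of length $m$, first store the numbers $Y_1(a,a+j)$ and $Y_2(b-j,b)$ for all $j$ in the children's windows. There are $\tilde O(\sqrt m)$ of them, and each requires a lookup among $\tilde O(\sqrt m)$ entries. For a child that is a leaf, store $K$ itself, whose window has size $\tilde O(1)$.

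Now expand each $K$ in $Q(c)$ into its constant part and its windowed part. The product of the constant parts sums in closed form. The rest is a sum of $\tilde O(m)$ terms, each computed with $\tilde O(1)$ gates from $a,b,c$ and at most two stored numbers. The lookups are also sums of this kind, with $\tilde O(m)$ terms in total. Binary search for $c$ takes $O(L)$ evaluations of $Q$.

We evaluate these sums in groups of $\lceil m/L^{c_1}\rceil$ parallel terms. A splitting then takes $\tilde O(m)$ gates and depth $\tilde O(1)$. Its workspace is $\tilde O(\sqrt m+m/L^{c_1})$, with a hidden exponent independent of $c_1$. For large enough $c_1$, this is at most $N/10$ at every node.

The nodes of one tree level need $\tilde O(N)$ workspace in total, so they can run in $\tilde O(1)$ batches within $N/10$ qubits. The same holds for the leaves. Heights, integers and flags occupy another $O(nP)=O(N/L)$ qubits. The remaining qubits suffice for the reflections. ∎

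**Claim 5.** *The skeleton state can be converted into the target state on the data qubits alone, with $\tilde O(N)$ gates in depth $\tilde O(1)$.*

*Proof.* We complete the chain from left to right in rounds. Suppose the last $r$ sites are unfinished, and let $h\le r$ be the height at the cut. We maintain the following invariant:

- The finished colored prefix and the remaining skeleton heights have their target joint distribution, with non-negative amplitudes.
- As in Ref. [1], the unfinished color registers hold a stack. Slot $i$, at site $N+1-i$, holds the color of the $i$-th most recent unmatched up step. Slots beyond $h$ are zero.
- The remaining skeleton heights are stored in order at the end of the chain, using one step qubit per site. They occupy at most $r/4$ sites. All other unfinished step qubits are zero.

**One round.** While $r>r_0$, process the next $m$ sites, where $m$ is the largest multiple of $B$ not exceeding $\min(r/L^{c_0},\,r-r_0)$. Call their word $x$. At least $r/2$ clean step qubits are available as workspace.

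1) Fill the blocks of $x$ in parallel. Given the skeleton, they are independent. The step distribution of a block depends only on $\min(a,B)$ and $b-a$. For each of these $\tilde O(1)$ cases, draw the steps one at a time with $\tilde O(1)$ gates.

2) Erase all boundary heights of $x$ except the last, by recomputing them from that height and the steps.

3) In the workspace, draw colors for the up steps of $x$. Color its down steps by applying Lemma 1 to $u^mx$. The first $m$ labels are the top $m$ stack entries, with the top entry last.

4) Let $x$ have $\alpha$ unmatched down steps and $\beta$ unmatched up steps. Erase slots $1,\dots,\alpha$ with the reflected lemma on $u^mx$. Rotate the $r$ slots cyclically by $\beta-\alpha$. Write the new colors into slots $1,\dots,\beta$ with Lemma 1 on $x\,d^m$.

5) The new stack has height at most $r-m$, so the color registers of $x$ are now zero. Swap its colors into them.

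The rotation is a product of at most $L$ controlled fixed permutations, each consisting of two layers of disjoint swaps. With $m$ copies of each control bit, it takes $O(rL)$ gates and depth $\tilde O(r/m)=\tilde O(1)$.

The rest of the round takes $\tilde O(m)$ gates and depth $\tilde O(1)$. The whole round uses $\tilde O(m)$ workspace, with a hidden exponent independent of $c_0$. We fix $c_0$ so that this is at most $r/2$. Every round but the last reduces $r$ by a fraction of at least $1/(2L^{c_0})$, so there are $\tilde O(1)$ rounds.

**The last block.** Only $h$ and the stack remain, and we proceed site by site, as in Ref. [1]. For $r\ge3$, the counter $h$ fits in the last $\lceil\log_2(r+1)\rceil\le r-1$ sites. The map

$$|h\rangle|0\rangle\mapsto\sum_s\sqrt{\Pr[s\mid h]}\;|h+s\rangle|s\rangle$$

is an isometry on $O(\log r)$ qubits. It therefore has an ancilla-free circuit of size $r^{O(1)}$ [23].

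After a down step, rotate the $r$ slots so that slot $1$ moves to slot $r$, which is the current site. After an up step, slots $r-1$ and $r$ are zero. Rotate the first $r-1$ slots the other way, and prepare $k^{-1/2}\sum_i|i,i\rangle$ on slots $1$ and $r$.

The final two sites take one isometry on $O(1)$ qubits, since distinct heights and stacks have disjoint sets of completions. As $r_0=\tilde O(1)$, the last block costs $\tilde O(1)$ gates. ∎

Claims 4 and 5 prove Theorem 2.

## References

[1] I. Gaidai, K. Mukherjee, T. Szołdra, H. Barghathi, P. Schmelcher, A. Del Maestro, and R. Mukherjee, Quantum circuits for exact preparation of colored Motzkin and Fredkin states, arXiv:2611.41818.

[2] S. Bravyi, L. Caha, R. Movassagh, D. Nagaj, and P. W. Shor, Phys. Rev. Lett. **109**, 207202 (2012).

[3] R. Movassagh and P. W. Shor, Proc. Natl. Acad. Sci. USA **113**, 13278 (2016).

[4] Z. Zhang, A. Ahmadain, and I. Klich, Proc. Natl. Acad. Sci. USA **114**, 5142 (2017).

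[5] O. Salberger and V. Korepin, Rev. Math. Phys. **29**, 1750031 (2017); O. Salberger et al., J. Stat. Mech. 063103 (2017).

[6] S. Gopalakrishnan, Push-down automata as sequential generators of highly entangled states, J. Phys. A (2025).

[7] A. Bellante et al., Compiling quantum regular language states, arXiv:2602.02698.

[8] D. Malz, G. Styliaris, Z.-Y. Wei, and J. I. Cirac, Phys. Rev. Lett. **132**, 040404 (2024).

[9] K. Murota, F. Sauvage, M. Ballarin, G. Matos, and E. Rinaldi, Exact log-depth preparation of highly entangled matrix product states, arXiv:2606.24475.

[10] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[11] H. J. Hoover, M. M. Klawe, and N. J. Pippenger, J. ACM **31**, 13 (1984).

[12] P. Yuan and S. Zhang, Quantum **7**, 956 (2023).

[13] M. Ozols, M. Roetteler, and J. Roland, Quantum rejection sampling, Proc. ITCS (2012).

[14] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, Contemp. Math. **305**, 53 (2002).

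[15] A. Dvoretzky and T. Motzkin, Duke Math. J. **14**, 305 (1947).

[16] Y. Huang, W. Zi, J. He, Z. Ye, and S. Zheng, Ancilla-free exact Dicke-state synthesis with optimal size and depth, arXiv:2611.27640, Theorem 1.

[17] R. Arratia and S. DeSalvo, Combin. Probab. Comput. **25**, 324 (2016).

[18] C. Greene and D. J. Kleitman, J. Combin. Theory A **20**, 80 (1976).

[19] I. Bar-On and U. Vishkin, ACM Trans. Program. Lang. Syst. **7**, 348 (1985).

[20] R. E. Ladner and M. J. Fischer, J. ACM **27**, 831 (1980).

[21] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[22] M. Pătraşcu, Succincter, Proc. FOCS (2008).

[23] A. Barenco et al., Phys. Rev. A **52**, 3457 (1995).
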